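\documentclass[a4paper,10pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfa}{{\boldsymbol{\mathsf a}}}
\newcommand{\sff}{{\boldsymbol{\mathsf f}}}
\newcommand{\sfv}{{\boldsymbol{\mathsf v}}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dz}{\,\mathrm{d}x\mathrm{d}t}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Div}{div}
\begin{document}

\title[A short proof of a parabolic Calder\'on-Zygmund estimate]
{A short proof of the Calder\'on-Zygmund estimate for parabolic
$p$-Laplacian systems with non-divergence data}
\author{Claude}
\date{Autonomous unpublished manuscript}
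\subjclass[2020]{35K40, 35K65, 35K67, 35B65}
\keywords{parabolic $p$-Laplacian, gradient estimates, VMO coefficients}

\begin{abstract}
Andrade, B\"ogelein, Duzaar and Moring recently found the scaling-sharp
integrability of the source term under which weak solutions to parabolic
$p$-Laplacian systems with VMO coefficients satisfy $Du\in L^s_{\rm loc}$.
We give a short proof of their theorem. The main point is to stop at the
smallest exit radius rather than the largest. Cylinders selected in this way
carry little energy near their boundary, so that one comparison with a
constant coefficient system suffices. The higher integrability theorem of
Kinnunen and Lewis is not needed, and the same computation covers the
degenerate and the singular case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
This note concerns the integrability of the spatial gradient of weak solutions
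$u\colon E_T\to\R^k$ to
\begin{equation}\label{sys}
  \partial_t u-\Div\big(\sfa(x,t)|Du|^{p-2}Du\big)=\sff
  \qquad\mbox{in $E_T:=E\times(0,T)$,}
\end{equation}
where $E\subset\R^N$ is open and bounded, and $p>\max\{1,\frac{2N}{N+2}\}$.
The coefficient is measurable, with $0<C_o\le\sfa\le C_1$. It has vanishing
mean oscillation, meaning that
\begin{equation}\label{vmo}
  \sfv(r):=\sup_Q\fint_Q|\sfa-(\sfa)_Q|\dz\to0\qquad\mbox{as $r\downarrow0$.}
\end{equation}
Here $(\sfa)_Q$ is the mean value of $\sfa$ on $Q$, and the supremum runs over
all cylinders $Q=B_\rho(x_o)\times(t_o-\theta,t_o+\theta)\Subset E_T$ with
$\rho\le r$ and $\theta\le r^2$. Given $s>p$, we set
\[
  \mu:=\frac{N+2}{N(p-1)+p+s},\qquad
  d:=\max\Big\{\frac p2,\frac{2p}{p(N+2)-2N}\Big\}\ge1 .
\]
Our purpose is to give a simple proof of the following result of Andrade,
B\"ogelein, Duzaar and Moring \cite[Theorem 1.1]{ABDM}.

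\begin{theorem}\label{thm:main}
Let $p$ and $\sfa$ be as above, $s>p$, and
$\sff\in L^{\mu s}_{\rm loc}(E_T,\R^k)$. Then every local weak solution $u$ to
\eqref{sys} satisfies $|Du|\in L^s_{\rm loc}(E_T)$. On each cylinder
$Q_R\Subset E_T$,
\begin{align*}
  &\bigg[\fint_{Q_{R/2}}|Du|^s\dz\bigg]^{\frac1s}\\
  &\qquad\le C_R\Bigg[\fint_{Q_R}|Du|^p\dz+
  \bigg[\fint_{Q_R}|R\sff|^{\mu s}\dz+1
  \bigg]^{\frac1{\mu s}\frac{p(N+2)}{p(N+2)-(N+p)}}\Bigg]^{\frac dp},
\end{align*}
where $C_R=C\max\{1,R/R_o\}^{(N+2)d/p}$. The constant $C$ depends only on
$N,k,p,C_o,C_1,s$, and $R_o>0$ depends only on these quantities and on
$\sfv(\cdot)$.
\end{theorem}

\subsection{Sharpness of the result}
The exponent $\mu s$ is the one dictated by scaling, and for $p=2$ it is
optimal already for the heat equation; see \cite[Section 1.2]{ABDM}.

Our statement spells out two points that are implicit in \cite{ABDM}. The first
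is the condition $p>1$, which is automatic for $N\ge2$. The second is the role
of the radius. The proof in \cite{ABDM} is carried out for $R\le R_o$. Ours
covers all radii, and $C_R$ is bounded in terms of
$N,k,p,C_o,C_1,s,\sfv(\cdot)$ whenever $R\le\max\{1,R_o\}$. For arbitrarily
large cylinders, some growth of $C_R$ cannot be avoided; see
Section~\ref{sec:ext}.

\subsection{Novelty and significance}
For right-hand sides in divergence form, the Calder\'on-Zygmund theory of
\eqref{sys} is due to Acerbi and Mingione \cite{AM}. They combined the
comparison method of Caffarelli and Peral \cite{CP} with a stopping time
argument on intrinsic cylinders, as used by Kinnunen and Lewis \cite{KL}.
Non-divergence data were treated in \cite{Bo,BK} under a stronger integrability
assumption, and in \cite{ABDM} with the exponent $\mu s$. Andrade and Moring
\cite{AnMo} then considered general vector fields with $p$-growth, for a
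bounded range of $s$.

The proofs in \cite{ABDM,AnMo} handle VMO coefficients as follows. Freezing
$\sfa$ produces an error in which $|\sfa-(\sfa)_Q|$ multiplies the $p$-th power
of a gradient. The first factor is small only in the mean, so H\"older's
inequality calls for a gradient that is integrable beyond the exponent $p$.
One therefore passes through an intermediate homogeneous system with
coefficient $\sfa$, to which the higher integrability theorem of \cite{KL}
applies. Higher integrability also enters the compactness approach of
\cite{Ng}. A direct comparison with the frozen system is made in
\cite[Lemma 2.1]{CNZ}, where the error is bounded by a norm of $Du$ with
exponent larger than $p$.

We dispense with both the theorem of \cite{KL} and the intermediate system.
We also need no separate estimates for $p\ge2$ and $p<2$, no truncation of the
gradient, and no iteration lemma. The only regularity theorem we quote is the
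classical interior gradient bound for constant coefficients and zero right-hand
side, on which \cite{AM,ABDM} rely as well.

\subsection{Strategy of proof}
We keep the general scheme of \cite{AM} and change it in three places.

First, we compare $u$ directly with a solution $w$ to the frozen homogeneous
system on a cylinder $Q$. By an elementary inequality, the error is at most a
multiple of
\begin{equation}\label{error}
  \iint_Q|\sfa-(\sfa)_Q|\min\{|Du|,|Dw|\}^p\dz .
\end{equation}
At each point we may thus use whichever gradient is more convenient. Away from
$\partial Q$ we use $Dw$, which is bounded there. Near $\partial Q$ we use $Du$.

Second, we choose $Q$ so that $|Du|^p$ cannot concentrate near $\partial Q$.
For a suitable majorant $U$ of $|Du|$, we let $Q$ be the \emph{smallest}
intrinsic cylinder around a given point of the superlevel set on which $U^p$
has mean value $\lambda^p$. Each smaller concentric cylinder $Q'$ has a larger
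mean value, and subtraction gives
\[
  \iint_{Q\setminus Q'}U^p\dz\le\lambda^p|Q\setminus Q'|.
\]
This inequality takes the place of higher integrability. Working with a layer
of small energy is familiar from De Giorgi's slicing argument in the calculus
of variations. To our knowledge, obtaining the layer from the stopping time and
combining it with \eqref{error} is new.

Third, the cylinders selected at level $\lambda$ shrink like a negative power
of $\lambda$. Along a geometric sequence of levels their sizes are summable. We
can therefore let the domain shrink with the level, as in De Giorgi's
iteration, and conclude by summing a linear recursion.

For the source term we follow \cite{ABDM}. The use of the parabolic Sobolev
embedding in the energy estimate is taken from there, and \eqref{holder} below
is their interpolation inequality, which we derive from a factorization
of~$|\sff|$.

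\section{Notation, definitions and tools}

\subsection{Notation}
We write $A(\xi):=|\xi|^{p-2}\xi$ for $\xi\in\R^{kN}$, with $A(0):=0$. For
$z_o=(x_o,t_o)$ and $\rho,\lambda>0$, the intrinsic cylinders are
\[
  Q^{(\lambda)}_\rho(z_o):=B_\rho(x_o)\times
  \big(t_o-\lambda^{2-p}\rho^2,\,t_o+\lambda^{2-p}\rho^2\big).
\]
We drop $\lambda$ if it equals $1$, and $z_o$ if it is the origin or is
understood. For $Q=Q^{(\lambda)}_\rho(z_o)$ we put
$\sigma Q:=Q^{(\lambda)}_{\sigma\rho}(z_o)$. It is convenient to multiply the
measure $\mathrm dx$ by a dimensional constant so that $|Q_1|=1$. Mean values
are unaffected, and $|Q^{(\lambda)}_\rho|=\lambda^{2-p}\rho^{N+2}$.

We use the exponents
\[
  q:=\mu s,\qquad \nu:=\frac{N(p-1)+p}{N+2},\qquad m:=\frac{p(N+2)}{p(N+2)-N}.
\]
The conjugate of $m$ is $m'=p\frac{N+2}N$, and
\begin{equation}\label{exponents}
  \frac1q=\frac1{N+2}+\frac\nu s,\qquad \frac1m=\frac1{N+2}+\frac\nu p .
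\end{equation}
By \emph{the data} we mean $N,k,p,C_o,C_1$. The constants $c,C>0$ depend only
on the data, and from Section~\ref{sec:proof} on also on $s$. The norm of
$L^r(Q_1)$ is denoted by $\|\cdot\|_r$.

\subsection{Notion of weak solutions}
\begin{definition}
A \emph{local weak solution} to \eqref{sys} is a map
\[
  u\in C^0\big((0,T);L^2_{\rm loc}(E,\R^k)\big)\cap
  L^p_{\rm loc}\big(0,T;W^{1,p}_{\rm loc}(E,\R^k)\big)
\]
that satisfies \eqref{sys} in the sense of distributions. Solutions on other
cylinders are defined in the same way.
\end{definition}

If $u$ is a local weak solution and $Q=Q^{(\lambda)}_\rho(z_o)\Subset E_T$, let
$\Phi(x,t):=(x_o+\rho x,\,t_o+\lambda^{2-p}\rho^2t)$. Then
\begin{equation}\label{scaling}
  \tilde u:=\frac{u\circ\Phi}{\lambda\rho},\qquad
  \tilde\sfa:=\sfa\circ\Phi,\qquad
  \tilde\sff:=\rho\lambda^{1-p}\,\sff\circ\Phi
\end{equation}
satisfy \eqref{sys} in a neighborhood of $\overline{Q_1}$, and
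$D\tilde u=\lambda^{-1}Du\circ\Phi$. The Jacobian of $\Phi$ is $|Q|$, and
$\rho\lambda^{1-p}=|Q|^{\frac1{N+2}}\lambda^{-\nu}$. Hence \eqref{exponents}
gives
\begin{equation}\label{scaling-f}
  \|\tilde\sff\|_m=\big(\lambda^p|Q|\big)^{-\frac\nu p}\|\sff\|_{L^m(Q)} .
\end{equation}

\subsection{Tools}
Apart from the theorems of Vitali and Lebesgue, we quote three textbook
results. The first is the gradient bound of DiBenedetto and Friedman; see
\cite[Chapter VIII, Section 5]{DiBe}, and also \cite[Lemmas 1 and 2]{AM}. The
constant $b$ in the statement can be removed by a dilation of time.

\begin{lemma}\label{lem:lip}
Let $b\in[C_o,C_1]$ be a constant, and let $w$ be a local weak solution to
\begin{equation}\label{frozen}
  \partial_tw-\Div\big(bA(Dw)\big)=0\qquad\mbox{in $Q_1$}
\end{equation}
with $\|Dw\|_p\le M$. Then for every $\sigma\in(0,1)$ we have
$|Dw|\le L_\sigma$ a.e.\ in $Q_\sigma$, where $L_\sigma\ge1$ depends only on
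the data, $M$ and $\sigma$.
\end{lemma}

Let $V:=L^p(-1,1;W^{1,p}_0(B_1,\R^k))$. The second result is the parabolic
Sobolev embedding \cite[Chapter I, Proposition 3.1]{DiBe}. For
$v\in V\cap C^0([-1,1];L^2(B_1,\R^k))$ it yields
\begin{equation}\label{sobolev}
  \|v\|_{m'}\le C\,\mathcal E(v)^{\frac{N+p}{p(N+2)}},\qquad
  \mathcal E(v):=\sup_{|t|\le1}\int_{B_1}|v(\cdot,t)|^2\dx+\|Dv\|_p^p .
\end{equation}

The third is the existence theorem for monotone evolution equations; see
\cite[Chapter 3, Section 1]{Lions} or \cite[Theorem 32.D]{Zeidler}. It applies
because $W^{1,p}_0(B_1)\subset L^2(B_1)$. If $\mathcal A\colon V\to V'$ is
bounded, continuous, monotone and coercive, then for each $f\in V'$ there is
$v\in V$ with $\partial_tv\in V'$ such that
\begin{equation}\label{lions}
  \partial_tv+\mathcal Av=f,\qquad v(\cdot,-1)=0 .
\end{equation}
Moreover, any $v\in V$ with $\partial_tv\in V'$ belongs to
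$C^0([-1,1];L^2(B_1,\R^k))$ and satisfies
$\frac12\frac{\mathrm d}{\mathrm dt}\int_{B_1}|v|^2\dx=\langle\partial_tv,v\rangle$.

We close the section with the inequality behind \eqref{error}. Set
\[
  P_{a,b}(\xi,\zeta):=\big(aA(\xi)-bA(\zeta)\big)\cdot(\xi-\zeta),\qquad
  \Lambda:=\max\big\{2,(2C_1/C_o)^{\frac1{p-1}}\big\}.
\]

\begin{lemma}\label{lem:alg}
Let $a,b\in[C_o,C_1]$ and $\xi,\zeta\in\R^{kN}$. With
$X:=\max\{|\xi|,|\zeta|\}$ and $Y:=\min\{|\xi|,|\zeta|\}$, we have
\begin{equation}\label{alg}
  \tfrac14C_oX^p\,\mathbf 1_{\{X\ge\Lambda Y\}}
  \le P_{a,b}(\xi,\zeta)+\Lambda|a-b|Y^p .
\end{equation}
In particular,
\begin{equation}\label{coercive}
  P_{a,b}(\xi,\zeta)\ge c|\xi-\zeta|^p-C|\xi|^p .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{alg} is symmetric in $(a,\xi)$ and $(b,\zeta)$, so in proving
it we may assume $|\xi|=X$. By the Cauchy-Schwarz inequality,
\[
  P_{a,b}(\xi,\zeta)\ge\big(aX^{p-1}-bY^{p-1}\big)(X-Y).
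\]
If $X\ge\Lambda Y$, the two factors are at least $\frac12C_oX^{p-1}$ and
$\frac12X$. Otherwise, the first is at least $-|a-b|Y^{p-1}$ and the second
lies in $[0,\Lambda Y]$. This proves \eqref{alg}. For \eqref{coercive}, use
$X^p\mathbf 1_{\{X\ge\Lambda Y\}}\ge X^p-\Lambda^pY^p$ together with
$X\ge\frac12|\xi-\zeta|$ and $Y\le|\xi|$.
\end{proof}

\section{Comparison estimates}

We first construct the comparison map. It is the solution to \eqref{frozen}
that agrees with $u$ on the parabolic boundary. Since $\sff$ need not belong to
$V'$, we include the approximation argument that gives its existence.

\begin{lemma}\label{lem:energy}
Let $u$ be a local weak solution to \eqref{sys} in a neighborhood of
$\overline{Q_1}$, with $\|Du\|_p\le1$ and $\|\sff\|_m\le1$. For each
$b\in[C_o,C_1]$ there is a local weak solution $w$ to \eqref{frozen} such that
\begin{equation}\label{energy}
  \|Dw\|_p\le M,\qquad \iint_{Q_1}P_{\sfa,b}(Du,Dw)\dz\le M\|\sff\|_m,
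\end{equation}
where $M$ depends only on the data.
\end{lemma}

\begin{proof}
The operator $\mathcal Av:=-\Div\big(\sfa A(Du)-bA(Du-Dv)\big)$ from $V$ to
$V'$ is bounded, continuous and monotone, and it is coercive by
\eqref{coercive}. Let $v_j$ solve \eqref{lions} with the bounded right-hand
side $\sff_j:=\sff\mathbf 1_{\{|\sff|\le j\}}$. Then $w_j:=u-v_j$ satisfies
\begin{equation}\label{wj}
  \partial_tw_j-\Div\big(bA(Dw_j)\big)=\sff-\sff_j .
\end{equation}
Testing \eqref{lions} with $v_j$ gives, for $\tau\in[-1,1]$,
\begin{equation}\label{test}
  \tfrac12\int_{B_1}|v_j(\cdot,\tau)|^2\dx
  +\int_{-1}^\tau\!\int_{B_1}P_{\sfa,b}(Du,Dw_j)\dz
  \le\|\sff\|_m\|v_j\|_{m'} .
\end{equation}
By \eqref{coercive}, it follows that $\mathcal E(v_j)\le C+C\|v_j\|_{m'}$.
The exponent in \eqref{sobolev} is less than one, so
$\mathcal E(v_j)+\|v_j\|_{m'}\le C$. Together with \eqref{test} for $\tau=1$,
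this proves \eqref{energy} for $w_j$.

To pass to the limit, test the difference of the equations for $v_i$ and $v_j$
with $v_i-v_j$. For every $\tau\in[-1,1]$ this gives
\[
  \tfrac12\int_{B_1}|(v_i-v_j)(\cdot,\tau)|^2\dx
  +b\int_{-1}^\tau\!\int_{B_1}P_{1,1}(Dw_i,Dw_j)\dz
  \le C\|\sff_i-\sff_j\|_m .
\]
For each $\eta\in(0,1)$ we have
$|\xi-\zeta|^p\le\eta(|\xi|^p+|\zeta|^p)+C_\eta P_{1,1}(\xi,\zeta)$.
Indeed, $P_{1,1}$ is nonnegative and $p$-homogeneous, and it has a positive
minimum on the compact set $\{|\xi|^p+|\zeta|^p=1,\ |\xi-\zeta|^p\ge\eta\}$.
Hence $(v_j)$ is a Cauchy sequence in $V\cap C^0([-1,1];L^2(B_1,\R^k))$.
Call its limit $v$ and set $w:=u-v$. Then \eqref{wj} turns into \eqref{frozen},
and \eqref{energy} is preserved.
\end{proof}

The next lemma is the core of the proof. It is essential that $K$ does not
depend on $\epsilon$.

\begin{lemma}[Comparison estimate]\label{lem:comp}
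There is $K\ge1$, depending only on the data, and for every $\epsilon>0$ there
is $\delta\in(0,1]$, depending only on the data and $\epsilon$, such that the
following holds. Let $u$ be a local weak solution to \eqref{sys}, and let
$Q=Q^{(\lambda)}_\rho(z_o)\Subset E_T$ satisfy
\begin{equation}\label{layer}
  \iint_{Q\setminus\sigma Q}|Du|^p\dz\le\lambda^p|Q\setminus\sigma Q|
  \qquad\mbox{for all $\sigma\in(0,1)$,}
\end{equation}
as well as
\begin{equation}\label{small}
  \|\sff\|_{L^m(Q)}\le\delta\big(\lambda^p|Q|\big)^{\frac\nu p},\qquad
  \fint_Q|\sfa-(\sfa)_Q|\dz\le\delta .
\end{equation}
Then
\[
  \iint_{\frac12Q\cap\{|Du|>K\lambda\}}|Du|^p\dz\le\epsilon\lambda^p|Q| .
\]
\end{lemma}

\begin{proof}
By \eqref{scaling} and \eqref{scaling-f}, we may assume $Q=Q_1$ and
$\lambda=1$. Then $\|\sff\|_m\le\delta$, and letting $\sigma\downarrow0$ in
\eqref{layer} shows $\|Du\|_p\le1$. Take $w$ from Lemma~\ref{lem:energy} with
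$b:=(\sfa)_{Q_1}$, let $L_\sigma$ be the bounds for $|Dw|$ from
Lemma~\ref{lem:lip}, and put $K:=\Lambda L_{1/2}$.

On $Q_{1/2}\cap\{|Du|>K\}$ we have $|Du|\ge\Lambda|Dw|$. Integrating
\eqref{alg} over $Q_1$ and using \eqref{energy}, we obtain for any
$\sigma\in(0,1)$
\begin{align*}
  \tfrac14C_o\iint_{Q_{1/2}\cap\{|Du|>K\}}|Du|^p\dz
  &\le M\delta+\Lambda\iint_{Q_1}|\sfa-b|\min\{|Du|,|Dw|\}^p\dz\\
  &\le M\delta+\Lambda L_\sigma^p\,\delta+\Lambda C_1\big(1-\sigma^{N+2}\big).
\end{align*}
In the last step we used $|Dw|\le L_\sigma$ and \eqref{small} on $Q_\sigma$,
and $|\sfa-b|\le C_1$ and \eqref{layer} on $Q_1\setminus Q_\sigma$. Choosing
first $\sigma$ close to $1$ and then $\delta$ small, we make the right-hand
side at most $\frac14C_o\epsilon$.
\end{proof}

\section{Proof of the gradient estimate}\label{sec:proof}

\subsection{Choice of constants and normalization}
With $K$ from Lemma~\ref{lem:comp}, put
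\[
  \Gamma:=2K,\qquad \epsilon:=\tfrac14\,10^{-(N+2)}\,\Gamma^{p-s},\qquad
  \beta:=\frac p{(N+2)d}.
\]
Let $\delta$ correspond to this $\epsilon$, and use \eqref{vmo} to choose $R_o$
with $\sfv(R_o)\le\delta$. Given $Q_R\Subset E_T$, set
$\kappa:=\min\{\frac12,R_o/R\}$. We rescale $Q_R$ to $Q_1$ by \eqref{scaling},
with $\rho=R$ and $\lambda=1$, and omit the tildes. The second condition in
\eqref{small} then holds for each cylinder $Q\subset Q_1$ that is contained in
some $Q_\kappa(z)$. The estimate to be proved becomes
\begin{equation}\label{goal}
  \|Du\|_{L^s(Q_{1/2})}\le
  C\kappa^{-\frac1\beta}\big(1+\|Du\|_p+\|\sff\|_q^{1/\nu}\big)^d .
\end{equation}

\subsection{Factorization of the right-hand side}
Let $\phi:=|\sff|^q/\|\sff\|_q^q$, or $\phi:=0$ if $\|\sff\|_q=0$, and define
\[
  g:=\big(\|\sff\|_q/\delta\big)^{\frac1\nu}\phi^{\frac1s},
  \qquad\mbox{so that}\qquad
  \|g\|_s=\big(\|\sff\|_q/\delta\big)^{\frac1\nu}.
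\]
The first identity in \eqref{exponents} says that
$|\sff|=\delta\,\phi^{\frac1{N+2}}g^\nu$. Since $\|\phi\|_1\le1$, the second
identity and H\"older's inequality give
\begin{equation}\label{holder}
  \|\sff\|_{L^m(Q)}\le\delta\,\|g\|_{L^p(Q)}^\nu
  \qquad\mbox{for every cylinder $Q\subset Q_1$.}
\end{equation}
We set
\[
  U:=\max\{|Du|,g\},\qquad \Theta:=1+\|Du\|_p+\|g\|_s\ge\|U\|_p .
\]

\subsection{Stopping time argument}
Consider a level $\lambda\ge1$ and a radius $r>0$ such that
\begin{equation}\label{admissible}
  h=h(\lambda):=\big(\Theta^d/\lambda\big)^\beta\le\kappa
  \qquad\mbox{and}\qquad r+h\le1 .
\end{equation}
Let $\bar\rho:=h\min\{1,\lambda^{\frac{p-2}2}\}$. For $z\in Q_r$ we have
$Q^{(\lambda)}_{\bar\rho}(z)\subset Q_h(z)\subset Q_{r+h}\subset Q_1$.
By the definitions of $d$ and $h$,
\[
  \lambda^p\big|Q^{(\lambda)}_{\bar\rho}\big|
  =\lambda^2\bar\rho^{N+2}=\lambda^{\frac pd}h^{N+2}=\Theta^p .
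\]
Thus the mean value of $U^p$ on $Q^{(\lambda)}_\rho(z)$, which is continuous in
$\rho\in(0,\bar\rho]$, is at most $\lambda^p$ for $\rho=\bar\rho$.

For fixed $\lambda$, the intrinsic cylinders are the balls of the metric
$\max\{|x-y|,(\lambda^{p-2}|t-\tau|)^{1/2}\}$, for which the measure is
doubling. By Lebesgue's theorem, for a.e.\ $z\in Q_r\cap\{|Du|>K\lambda\}$ the
mean value tends to $U(z)^p>\lambda^p$ as $\rho\downarrow0$. For such $z$ there
is a \emph{smallest} radius $\rho_z\in(0,\bar\rho]$ at which it equals
$\lambda^p$. The cylinder $Q^z:=Q^{(\lambda)}_{\rho_z}(z)$ satisfies
\begin{equation}\label{stop}
  \iint_{Q^z}U^p\dz=\lambda^p|Q^z|,\qquad
  \iint_{\sigma Q^z}U^p\dz\ge\lambda^p|\sigma Q^z|
  \quad\mbox{for $\sigma\in(0,1)$.}
\end{equation}
Subtracting these relations and using $|Du|\le U$, we get \eqref{layer} for
$Q^z$. The first condition in \eqref{small} follows from \eqref{holder},
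$g\le U$ and \eqref{stop}. The second holds because
$Q^z\subset Q_1\cap Q_\kappa(z)$. Lemma~\ref{lem:comp} therefore yields
\begin{equation}\label{local}
  \iint_{\frac12Q^z\cap\{|Du|>K\lambda\}}|Du|^p\dz\le\epsilon\lambda^p|Q^z| .
\end{equation}

\subsection{Covering of superlevel sets}
We apply Vitali's covering theorem to the cylinders $\frac1{10}Q^z$. It gives
at most countably many points $z_i$ such that the cylinders
$S_i:=\frac1{10}Q^{z_i}\subset Q_{r+h}$ are disjoint, while the cylinders
$5S_i=\frac12Q^{z_i}$ cover almost all of $Q_r\cap\{|Du|>K\lambda\}$.
By \eqref{stop} with $\sigma=\frac1{10}$,
\[
  \lambda^p|S_i|\le\iint_{S_i}U^p\dz
  \le\tfrac12\lambda^p|S_i|+\iint_{S_i\cap\{U>\lambda/2\}}U^p\dz .
\]
Hence $\lambda^p|Q^{z_i}|=10^{N+2}\lambda^p|S_i|$ is at most $2\cdot10^{N+2}$
times the last integral. We sum \eqref{local} over $i$ and recall the choice of
$\epsilon$. Whenever \eqref{admissible} holds, the result is
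\begin{equation}\label{level}
  \iint_{Q_r\cap\{|Du|>K\lambda\}}|Du|^p\dz
  \le\tfrac12\Gamma^{p-s}\iint_{Q_{r+h}\cap\{U>\lambda/2\}}U^p\dz .
\end{equation}

\subsection{The final gradient estimate}
For $j\ge0$, define
\[
  \lambda_j:=\Gamma^j\big[\kappa(1-\Gamma^{-\beta})\big]^{-\frac1\beta}\Theta^d,
  \qquad h_j:=h(2\lambda_j),\qquad r_j:=\tfrac12+\sum_{i\ge j}h_i .
\]
Then $\lambda_0\ge\Theta\ge1$ and
$h_j\le\kappa(1-\Gamma^{-\beta})\Gamma^{-j\beta}$, so that
$\sum_jh_j\le\kappa\le\frac12$. In particular $r_{j+1}+h_j=r_j\le1$, and
\eqref{admissible} holds for $\lambda=2\lambda_j$ and $r=r_{j+1}$. Consider the
finite quantities
\[
  I_j:=\lambda_j^{s-p}\iint_{Q_{r_j}\cap\{|Du|>\lambda_j\}}|Du|^p\dz,\qquad
  G_j:=\lambda_j^{s-p}\iint_{Q_1\cap\{g>\lambda_j\}}g^p\dz .
\]
We have $2K\lambda_j=\lambda_{j+1}$, and at each point $U$ equals $|Du|$ or
$g$. Therefore \eqref{level} implies
\[
  I_{j+1}\le\tfrac12(I_j+G_j)\qquad\mbox{for all $j\ge0$.}
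\]
Summing over $j\le J$, absorbing the finite sum $\frac12\sum_{j\le J}I_j$, and
letting $J\to\infty$, we get $\sum_jI_j\le2I_0+\sum_jG_j$. Here
$I_0\le\lambda_0^{s-p}\Theta^p\le\lambda_0^s$, and summing a geometric series
gives
\[
  \sum_{j\ge0}G_j=\iint_{Q_1}g^p\sum_{j\colon\lambda_j<g}\lambda_j^{s-p}\dz
  \le\frac{\|g\|_s^s}{1-\Gamma^{p-s}}\le C\lambda_0^s .
\]
Finally, we split $Q_{1/2}$ into the sets where $|Du|\le\lambda_0$ and where
$\lambda_j<|Du|\le\lambda_{j+1}$. Since $Q_{1/2}\subset Q_{r_j}$ for all $j$,
\[
  \iint_{Q_{1/2}}|Du|^s\dz
  \le\lambda_0^s+\Gamma^{s-p}\sum_{j\ge0}I_j\le C\lambda_0^s .
\]
By the definitions of $\lambda_0$, $\Theta$ and $g$, this is \eqref{goal}.
As $Q_R\Subset E_T$ was arbitrary, Theorem~\ref{thm:main} is proved. \qed

\section{Extensions}\label{sec:ext}
The following remarks are not needed for the proof of Theorem~\ref{thm:main}.

\subsection{Small oscillation and data in divergence form}
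Assumption \eqref{vmo} was used only to find one radius $R_o$ with
$\sfv(R_o)\le\delta$. The theorem thus holds for coefficients with sufficiently
small mean oscillation on small cylinders.

One may also add a term $\Div A(F)$, with $F\in L^s_{\rm loc}(E_T,\R^{kN})$, to
the right-hand side of \eqref{sys}. In Lemma~\ref{lem:energy}, assume
$\|F\|_p\le1$ and add $\Div A(F)\in V'$ to $\sff_j$. Then \eqref{test} gains the
term $\|F\|_p^{p-1}\|Dv_j\|_p$, and \eqref{energy} holds with
$\|\sff\|_m+\|F\|_p^{p-1}$ in place of $\|\sff\|_m$. Lemma~\ref{lem:comp}
follows under the further hypothesis
$\fint_Q|F|^p\dz\le\delta^{p/(p-1)}\lambda^p$. This is guaranteed by
\eqref{stop} once $g$ is replaced by $\max\{g,\delta^{-1/(p-1)}|F|\}$. In
particular, the estimate of \cite{AM} for the $p$-Laplacian system with VMO
coefficients can also be proved without \cite{KL}.

\subsection{Large cylinders}
No constant determined by the data, $s$ and an upper bound for $\sfv(\cdot)$
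can serve for all domains and all radii. To see this, let $N=p=2$, $k=1$ and
$\sff=0$, and let $\sfa_*$ take the values $C_o<C_1$ on alternate quadrants of
$\R^2$. The equation $\Div(\sfa_*Du_*)=0$ has a nonzero weak solution that is
homogeneous of some degree $\gamma\in(0,1)$; see \cite{Ke}. For
$s\ge\frac2{1-\gamma}$ we have $|Du_*|\notin L^s(B_{1/2})$.

Let $\sfa$ be a fixed mollification of $\sfa_*$. It is globally Lipschitz, so
$\sfv(r)\le Cr$ on every domain, and $\sfa(R\,\cdot)\to\sfa_*$ a.e.\ as
$R\to\infty$. Consequently the solutions $u_R\in u_*+W^{1,2}_0(B_2)$ to
$\Div(\sfa(Rx)Du_R)=0$ converge to $u_*$ in $W^{1,2}(B_2)$. Suppose that the
estimate of Theorem~\ref{thm:main} held with a constant independent of $R$.
Applied to the stationary solutions $Ru_R(x/R)$ of \eqref{sys}, it would bound
$Du_R$ uniformly in $L^s(B_{1/2})$. By Fatou's lemma we would get
$|Du_*|\in L^s(B_{1/2})$, a contradiction.

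\begin{thebibliography}{99}

\bibitem{AM}
E.~Acerbi and G.~Mingione,
\emph{Gradient estimates for a class of parabolic systems},
Duke Math. J. \textbf{136} (2007), 285--320.

\bibitem{ABDM}
P.~Andrade, V.~B\"ogelein, F.~Duzaar and K.~Moring,
\emph{Calder\'on-Zygmund estimates for parabolic $p$-Laplacian systems with
non-divergence form right-hand sides}, arXiv:2604.21727 (2026).

\bibitem{AnMo}
P.~Andrade and K.~Moring,
\emph{Calder\'on-Zygmund estimates for parabolic systems with $p$-growth and
non-divergence data}, arXiv:2608.20070 (2026).

\bibitem{Bo}
V.~B\"ogelein,
\emph{Global Calder\'on-Zygmund theory for nonlinear parabolic systems},
Calc. Var. Partial Differential Equations \textbf{51} (2014), 555--596.

\bibitem{BK}
S.-S.~Byun and W.~Kim,
\emph{Global Calder\'on-Zygmund estimate for $p$-Laplacian parabolic system},
Math. Ann. \textbf{383} (2022), 77--118.

\bibitem{CP}
L.~A.~Caffarelli and I.~Peral,
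\emph{On $W^{1,p}$ estimates for elliptic equations in divergence form},
Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem{CNZ}
K.~Chen, Q.-H.~Nguyen and N.~Zhao,
\emph{Global Calder\'on-Zygmund theory for parabolic $p$-Laplacian system: the
case $1<p\le\frac{2n}{n+2}$}, arXiv:2109.02595 (2021).

\bibitem{DiBe}
E.~DiBenedetto,
\emph{Degenerate Parabolic Equations}, Universitext, Springer, New York, 1993.

\bibitem{Ke}
R.~B.~Kellogg,
\emph{On the Poisson equation with intersecting interfaces},
Applicable Anal. \textbf{4} (1974/75), 101--129.

\bibitem{KL}
J.~Kinnunen and J.~L.~Lewis,
\emph{Higher integrability for parabolic systems of $p$-Laplacian type},
Duke Math. J. \textbf{102} (2000), 253--271.

\bibitem{Lions}
J.-L.~Lions,
\emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non
lin\'eaires}, Dunod, Paris, 1969.

\bibitem{Ng}
T.~Nguyen,
\emph{Interior Calder\'on-Zygmund estimates for solutions to general parabolic
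equations of $p$-Laplacian type}, arXiv:1709.02847 (2017).

\bibitem{Zeidler}
E.~Zeidler,
\emph{Nonlinear Functional Analysis and its Applications II/B: Nonlinear
Monotone Operators}, Springer, New York, 1990.

\end{thebibliography}

\end{document}
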